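# An 11/3-approximation and a subquadratic kernel for directed maximum leaf spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2009, Daligault and Thomassé gave a 92-approximation for finding a spanning arborescence with the maximum number of leaves in a digraph. They asked whether 92 can be reduced to a small constant. We answer this with a deterministic polynomial-time 11/3-approximation. We also improve their kernel for the rooted problem from $O(k^2)$ to $O(k^{3/2})$ vertices.

## 1. Introduction

An *out-branching* of a digraph $D$ with root $r$ is a spanning tree whose arcs are directed away from $r$. Its *leaves* are the vertices without children. Let $\ell(T)$ be the number of leaves of $T$, and let $\mathrm{opt}(D)$ be the maximum of $\ell(T)$ over all out-branchings. **Maximum Leaf Out-Branching** asks for an out-branching attaining this maximum. It is the complement of directed connected domination, and it is MAX SNP-hard even on undirected graphs [11].

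### Previous results

For general digraphs, Drescher and Vetta [6] gave an $O(\sqrt{\mathrm{opt}})$-approximation. Daligault and Thomassé [5] gave a 92-approximation and wrote: "Reducing this 92 factor into a small constant is one challenge." To our knowledge, 92 has remained the best ratio. It is still the ratio used by Kundu et al. [13] in December 2026.

Small ratios were known in special cases. For acyclic digraphs, Fernandes and Lintzmayer [9] obtained 7/5. For undirected graphs, the ratio 2 of Solis-Oba [14] was recently improved to slightly below 3/2 by Zhang and Zhang [15].

For deciding whether $\mathrm{opt}(D)\ge k$, Fernau et al. [10] gave a kernel with $O(k^3)$ vertices. Daligault and Thomassé improved this to $O(k^2)$, the best general bound we know, and asked for a linear kernel. Linear kernels exist for digraphs excluding a fixed minor [3]. There is also a $(1+\varepsilon)$-*approximate* kernel with $O(k/\varepsilon)$ vertices [13].

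### New results

**Theorem 1.** Maximum Leaf Out-Branching has a deterministic polynomial-time $11/3$-approximation on general digraphs.

If the root is not prescribed, trying every root gives the same ratio.

**Theorem 2.** Given a rooted digraph $D$ and an integer $k\ge1$, one can in polynomial time either decide whether $\mathrm{opt}(D)\ge k$, or construct a rooted digraph $D'$ with $O(k^{3/2})$ vertices and $\mathrm{opt}(D')=\mathrm{opt}(D)$.

Theorem 1 answers the approximation question of [5]. Theorem 2 improves the kernel bound but does not settle whether a linear kernel exists.

### Method and credit

We follow the scheme that Abu-Khzam, Bazgan, Chopin and Fernau [1] formulated for complements of domination problems: apply approximation-preserving reductions, prove a constructive combinatorial bound on the reduced instance, and lift the solution. The reduction rule and the vertex ordering that we use are from [5].

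The bounds used in [1] guarantee a constant fraction of all vertices. No such bound holds for our reduced instances, since a long bidirected cycle admits only two leaves. Our main contribution is a bound relative to the unknown optimum.

We colour the vertices with two colours. For each colour, we compute an out-branching that uses as few arcs leaving that colour as possible. A leaf of an optimal tree with in-neighbours of both colours can usually be attached for free in both computations, and this produces a leaf in one of the two trees. We then construct random colourings for which this fails at most a quarter of the time, apart from failures that are paid for by the leaves of two further trees.

The use of a random half of the vertices is in the spirit of the random-set bound for directed cuts and submodular functions [8]. Derandomization by limited independence is standard [2].

## 2. The reduction

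Digraphs have no loops or parallel arcs. We assume that every vertex is reachable from $r$, that no arc enters $r$, and that $W=V(D)\setminus\{r\}$ is nonempty.

For $L\subseteq W$, let $D_L$ be obtained by deleting all arcs with tail in $L$. Call $L$ *feasible* if every vertex is reachable from $r$ in $D_L$. The leaves of an out-branching form a feasible set. Conversely, if $L$ is feasible, a search in $D_L$ gives an out-branching in which every vertex of $L$ is a leaf. Thus $\mathrm{opt}(D)$ is the maximum size of a feasible set.

A vertex $v\in W$ is a *cut vertex* if $\{v\}$ is infeasible. To *bypass* $v$, delete it and add an arc $uw$ for every in-neighbour $u$ and out-neighbour $w\ne u$ of $v$.

**Lemma 3** (cf. [5, Rule 1]). Bypassing a cut vertex does not change the family of feasible sets.

*Proof.* Let $D'$ result from bypassing $v$. No feasible set of $D$ contains $v$, so let $L\subseteq W\setminus\{v\}$. A vertex $z\ne v$ is reachable in $D_L$ if and only if it is reachable in $D'_L$: shortcut $v$ in one direction, and route new arcs through $v$ in the other. If all $z\ne v$ are reachable in $D_L$, then so is $v$, because some $z$ can be reached only through $v$. ∎

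Bypass cut vertices until none remains. Then delete every arc $uv$ with $u\ne r$ and $v\in N^+(r)$. This also preserves the feasible sets, so it creates no cut vertex. If $r$ now has only one out-neighbour, then $|W|=1$ and the instance is trivial. Otherwise call $D$ *reduced*. Reduced digraphs are the "2-connected rooted digraphs" of [5].

The optimum is unchanged and solutions lift without loss. From now on, $D$ is reduced, and
$$n=|W|,\qquad U=W\setminus N^+(r).$$

Besides the polynomial-time algorithm for minimum-cost out-branchings [7], we use two published facts. The second is needed only for Theorem 2.

**Fact 4** ([5, Lemma 1], adapting [4]; see [12] for a linear-time algorithm). In a reduced digraph, one can compute in polynomial time a linear order $<$ on $W$ such that every $x\in U$ has in-neighbours $u,w$ with $u<x<w$.

**Fact 5** ([5, Theorems 1 and 2]). In a reduced digraph, at most $6\,\mathrm{opt}(D)$ vertices have in-degree at least three. At most $24\,\mathrm{opt}(D)$ vertices have an incoming arc whose reverse is not an arc.

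## 3. Two out-branchings from a colouring

For the analysis, fix an optimal out-branching $T^*$. Let $L$ be its leaf set, and let $p(x)$ be the parent of $x$ in $T^*$. Note that $p(x)\notin L$.

Let $\chi:W\to\{0,1\}$ be a colouring. The root has no colour. For $i\in\{0,1\}$, define arc costs
$$c_i(uv)=\begin{cases}1&\text{if }u\in W\text{ and }\chi(u)=i,\\0&\text{otherwise.}\end{cases}$$
Let $T_i^\chi$ be an out-branching of minimum $c_i$-cost. Each non-leaf of colour $i$ contributes at least 1 to this cost. Hence
$$\ell(T_i^\chi)\ge|\chi^{-1}(i)|-c_i(T_i^\chi).\tag{1}$$

An arc *enters* a set if its head is in the set and its tail is not. An *$i$-trap* is an inclusion-minimal nonempty set $X\subseteq L$ such that every arc entering $X$ has $c_i$-cost 1. Let $\tau_i$ be the number of $i$-traps, and let $\tau(\chi)=\tau_0+\tau_1$.

**Lemma 6.** $\ell(T_0^\chi)+\ell(T_1^\chi)\ge|L|-\tau(\chi)$.

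*Proof.* Let $F$ consist of the $n-|L|$ arcs of $T^*$ whose heads are not in $L$. Form a spanning subgraph $H_i$ from

- the arcs of $F$;
- all arcs of $c_i$-cost 0;
- for each $i$-trap $X$, one arc $p(x)x$ with $x\in X$.

Every vertex outside $L$ is reachable in $H_i$ through $F$. Suppose the set $Y\subseteq L$ of unreachable vertices is nonempty. Every arc of $D$ entering $Y$ has cost 1, so $Y$ contains an $i$-trap. But the arc added for that trap makes one of its vertices reachable, a contradiction.

Thus $H_i$ contains an out-branching, and $c_i(T_i^\chi)\le c_i(F)+\tau_i$. Also $c_0(F)+c_1(F)\le n-|L|$. Summing (1) over both colours proves the lemma. ∎

**Lemma 7.**

1. The traps are pairwise disjoint subsets of $L\cap U$, and no set is a trap for both colours.
2. If $\{x\}$ is a trap, all in-neighbours of $x$ have the same colour.
3. If $x$ lies in a trap of size at least two, then $\chi(x)\ne\chi(p(x))$.

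*Proof.* Arcs leaving $r$ have cost 0, so traps avoid $N^+(r)$. If $x$ lies in an $i$-trap, then $p(x)x$ enters that trap, so $\chi(p(x))=i$. Two traps $X,Y$ containing $x$ therefore have the same index $i$. Every arc entering $X\cap Y$ enters $X$ or $Y$, so it has cost 1. Minimality gives $X=X\cap Y=Y$. This proves part 1.

Part 2 is immediate from the definition.

For part 3, let $X\ni x$ be an $i$-trap with $|X|\ge2$. By minimality, some arc of cost 0 enters $X\setminus\{x\}$. This arc does not enter $X$, so its tail is $x$. Hence $\chi(x)\ne i=\chi(p(x))$. ∎

## 4. Partitioning the vertices into chains

By Lemma 7, we would like every vertex to have two in-neighbours of opposite colours, while its own colour is independent of the colour of each in-neighbour. We will colour disjoint chains alternately, with random starting colours. The next lemma supplies the chains and bounds the number of exceptions.

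**Lemma 8.** In polynomial time one can compute out-branchings $T_A,T_B$, a partition of $W$ into sequences called *chains*, and a partition $U=U_0\cup U_1\cup U_2$ such that:

- **(a)** $|U_1|+2|U_2|\le\ell(T_A)+\ell(T_B)$.
- **(b)** Every $x\in U_0$ has two in-neighbours that are consecutive on a chain, and has no in-neighbour on its own chain.
- **(c)** Every $x\in U_1$ has two in-neighbours such that they and $x$ lie on three different chains.

*Proof.* Use the order from Fact 4.

**The two trees.** Choose an inclusion-minimal set $A\subseteq W$ such that every $x\in U$ has an in-neighbour in $A$ before $x$. Let $a(x)$ be the *last* such in-neighbour. Symmetrically, choose a minimal $B\subseteq W$ such that every $x\in U$ has an in-neighbour in $B$ after $x$. Let $b(x)$ be the *first* such in-neighbour. Thus
$$a(x)<x<b(x).$$

In $T_A$, the parent of $x\in U$ is $a(x)$, and the parent of every other vertex of $W$ is $r$. Define $T_B$ likewise using $b$. The order excludes cycles, so both are out-branchings, and
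$$\ell(T_A)\ge n-|A|,\qquad\ell(T_B)\ge n-|B|.\tag{2}$$

**Marks and links.** We maintain maps $\alpha:A\to U$ and $\beta:B\to U$ satisfying $a(\alpha(u))=u$ and $b(\beta(w))=w$. In particular, both maps are injective.

Initially, let $\alpha(u)$ be a vertex whose *only* earlier in-neighbour in $A$ is $u$. Such a vertex exists by minimality of $A$. Choose $\beta(w)$ symmetrically.

Call $x\in U$ *left-marked* if $\alpha(a(x))=x$, and *right-marked* if $\beta(b(x))=x$. For every $x$ with both marks, join $a(x)$ and $b(x)$ by an auxiliary edge, the *link of $x$*.

A vertex $u$ has at most one link to a later vertex, namely that of $\alpha(u)$. Likewise, it has at most one link to an earlier vertex. The components of the link graph on $W$ are therefore increasing paths, possibly single vertices. These are the chains.

**Repairs.** A *violation* is a pair $(a(x),x)$ or $(x,b(x))$, with $x\in U$, whose two vertices lie on one chain. Its *length* is the difference of their positions in the order. While a violation exists, choose a shortest one and repair it:

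- for $(a(x),x)$, set $\alpha(a(x)):=x$;
- for $(x,b(x))$, set $\beta(b(x)):=x$.

Then update the links.

Consider a repair of the first kind, with $u=a(x)$ and old value $y=\alpha(u)$. Since $x$ comes after $u$ on its chain, the link of $y$ is present and $b(y)\le x$. Hence $y<x$. So each such repair strictly increases a value of $\alpha$. Symmetrically, each repair of the second kind strictly decreases a value of $\beta$. After at most $2n^2$ repairs, no violation remains.

**Claim.** At the end, no left-marked vertex has an in-neighbour before it on its chain. Symmetrically, no right-marked vertex has an in-neighbour after it on its chain.

Suppose $x$ is left-marked and $t$ is such an in-neighbour. Since $t$ has a link to a later vertex, $t\in A$. Hence $t\le a(x)$, and the absence of violations gives $t<a(x)$. Thus $x$ has two earlier in-neighbours in $A$, so it was not the initial value of $\alpha(a(x))$. It received its mark in a repair of $(a(x),x)$.

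From that repair onwards, let $Q$ be the part of the current chain of $x$ up to and including $x$. We show that $Q$ can only shrink, and that the following statements remain true:

1. All vertices of $Q$ come after $a(x)$, and no violation has both vertices in $Q$.
2. The first vertex $v$ of $Q$ lies in $B$, and $y=\beta(v)$ satisfies $\alpha(a(y))>y$.

The repair deletes the link from $a(x)$ to its old successor, and this successor becomes the first vertex of $Q$. A violation inside $Q$ would have been shorter than the repaired one. So both statements hold just after the repair.

Now consider a later repair. It does not change $\beta(w)$ for any $w\in Q$, since that would require a violation inside $Q$.

It also adds no link whose later endpoint $w$ is in $Q$. Such a link would be the link of $\beta(w)$. For $w\ne v$, that link is already present. For $w=v$, it is excluded by statement 2, because values of $\alpha$ never decrease.

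Finally, suppose the repair deletes a link whose later endpoint $w$ is in $Q$. As $\beta(w)$ is unchanged, the value $\alpha(a(\beta(w)))$ has increased past $\beta(w)$. Then $w$ becomes the first vertex of $Q$, and both statements still hold.

So statement 1 holds at the end. This contradicts $t\in Q$ and $t<a(x)$, and proves the claim.

**The three properties.** Let $U_j$ consist of the vertices of $U$ that lack exactly $j$ of the two marks. There are $|A|$ left marks and $|B|$ right marks, so
$$|U_1|+2|U_2|=2|U|-|A|-|B|.$$
Together with (2), this gives (a).

If $x\in U_0$, then $a(x)$ and $b(x)$ are linked. The claim gives the rest of (b).

Let $x\in U_1$. By symmetry, assume it is left-marked. Then $\alpha(a(x))=x$ and the link of $x$ is absent, so $a(x)$ is the last vertex of its chain. That chain therefore contains neither $x$ nor $b(x)$. Since no violation remains, $x$ and $b(x)$ also lie on different chains. This gives (c). ∎

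## 5. Proof of Theorem 1

Let $d=\lceil\log_2n\rceil$, and assign distinct vectors $z_C\in\mathbb F_2^d$ to the chains. Each seed $(s_0,s)\in\mathbb F_2\times\mathbb F_2^d$ defines a colouring in which the $j$-th vertex of chain $C$ has colour
$$s_0+\langle s,z_C\rangle+j\pmod2.$$

There are fewer than $4n$ seeds. Consecutive vertices of a chain always have different colours. Any three or fewer of the vectors $(1,z_C)$ are linearly independent over $\mathbb F_2$. Hence, for a uniformly random seed, up to three vertices on different chains receive independent uniform colours.

**Algorithm.**

1. Reduce the input as in Section 2.
2. Compute $T_A$, $T_B$ and the chains of Lemma 8.
3. For the colouring $\chi$ of every seed, compute $T_0^\chi$ and $T_1^\chi$.
4. Among all trees from steps 2 and 3, take one with the most leaves and lift it to the input digraph.

The algorithm is deterministic and runs in polynomial time. For its analysis, choose the seed uniformly at random.

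For $x\in L$, put $q(x)=1/|X|$ if $x$ lies in a trap $X$, and $q(x)=0$ otherwise. By Lemma 7, $\tau(\chi)=\sum_{x\in L\cap U}q(x)$. Always $q(x)\le1$. If $x$ has in-neighbours of both colours, parts 2 and 3 of Lemma 7 give
$$q(x)\le\tfrac12\,\mathbf 1[\chi(x)\ne\chi(p(x))].\tag{3}$$

We bound $\mathbb E\,q(x)$ for $x\in L\cap U$. For these vertices $p(x)\ne r$, so $p(x)$ lies on a chain.

**Case 1: $x\in U_0$.** By (b), inequality (3) always applies, and $x$ and $p(x)$ lie on different chains. Hence $\mathbb E\,q(x)\le1/4$.

**Case 2: $x\in U_1$, and $p(x)$ is not on the chain of $x$.** At least one of the two in-neighbours in (c), say $y$, is not on the chain of $p(x)$. Then $x$, $p(x)$ and $y$ have independent colours. With probability $1/2$ we have $\chi(y)=\chi(p(x))$, and we use $q(x)\le1$. Otherwise (3) applies. Hence
$$\mathbb E\,q(x)\le\tfrac12+\tfrac12\cdot\tfrac14=\tfrac58.$$

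**Case 3: $x\in U_1$, and $p(x)$ is on the chain of $x$.** Now $p(x)$ and the two in-neighbours in (c) lie on three different chains. They all have the same colour with probability $1/4$. Otherwise (3) gives $q(x)\le1/2$. Hence
$$\mathbb E\,q(x)\le\tfrac14+\tfrac34\cdot\tfrac12=\tfrac58.$$

**Case 4: $x\in U_2$.** We use $\mathbb E\,q(x)\le1$.

Summing over $x$ and applying (a),
$$\mathbb E\,\tau(\chi)\le\tfrac14|L|+\tfrac38|U_1|+\tfrac34|U_2|
\le\tfrac14|L|+\tfrac38\bigl(\ell(T_A)+\ell(T_B)\bigr).$$

Let $M$ be the largest number of leaves among the computed trees. By Lemma 6,
$$2M\ge\mathbb E\bigl[\ell(T_0^\chi)+\ell(T_1^\chi)\bigr]\ge|L|-\mathbb E\,\tau(\chi)\ge\tfrac34|L|-\tfrac34M.$$
Therefore $\mathrm{opt}(D)=|L|\le\frac{11}{3}M$. The reduction preserves the optimum and lifting loses no leaves, so Theorem 1 follows. ∎

## 6. Proof of Theorem 2

We again assume that $D$ is reduced. The symbols $L$ and $T$ are chosen afresh in this section.

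### Strands

We start from the decomposition used in [5]. Call a vertex of $W$ *plain* if it has exactly two in-neighbours and both are also its out-neighbours. Let $S$ be the set of the other vertices of $W$. A vertex of in-degree one is an out-neighbour of $r$, and no arc enters $r$. Thus Fact 5 gives $|S|\le30\,\mathrm{opt}(D)$.

The plain vertices induce a disjoint union of bidirected paths, since a cycle component would be unreachable from $r$. Call these paths *strands*, and let $h$ be their number. For a strand $P=v_1\dots v_m$, there are $v_0,v_{m+1}\in S$ such that
$$N^-(v_i)=\{v_{i-1},v_{i+1}\}\qquad(1\le i\le m).$$
Every arc leaving a strand ends in $S$.

In any out-branching, every strand contains a leaf or the parent of a vertex of $S$. To see this, take a vertex of the strand farthest from $r$ in the tree. It follows that $h\le|S|+\mathrm{opt}(D)$.

If $|S|\ge30k$ or $h\ge31k$, we therefore answer yes. Otherwise put
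$$K=31k,\qquad\rho=\lceil\sqrt K\rceil,$$
so that $|S|,h\le K\le\rho^2$.

The *middle* of a strand consists of all its vertices except the first $2\rho+1$ and the last $2\rho+1$. It may be empty. Call $s\in S$ *heavy* if it has in-neighbours in the middles of at least $2\rho$ strands, and *light* otherwise. Let $\lambda_P$ be the number of light vertices with an in-neighbour in the middle of $P$. Then
$$\sum_P\lambda_P\le2\rho K.\tag{4}$$
Put $t_P=4\rho+2\lambda_P+5$.

### Leaves can be kept near the ends

**Lemma 9.** Some maximum feasible set meets every strand $P$ only within its first $t_P$ or last $t_P$ vertices.

*Proof.* A feasible set meets a strand in at most two vertices, and two such vertices must be consecutive. Otherwise the vertices between them would be unreachable.

If the intersection is $\{v_i,\dots,v_j\}$, where $j\in\{i,i+1\}$, define the *depth* of the strand to be $\min(i-1,m-j)$. If the intersection is empty, the depth is 0. Choose a maximum feasible set $L$ that minimizes the sum of the depths, and fix an out-branching $T$ of $D_L$.

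**Witnesses.** Consider a strand $P$ of depth $\delta\ge2$, with $L\cap P=\{v_i,\dots,v_j\}$. A path from $r$ first meets $P$ in $v_1$ or $v_m$. Reversing the numbering if necessary, assume that the $T$-path from $r$ to $v_1$ contains no other vertex of $P$. Since $v_j$ has no children, induction on $e$ shows that the parent of $v_e$ is $v_{e+1}$ for $j<e\le m$.

Starting from $v_m$, form $\lfloor\delta/2\rfloor$ disjoint pairs of consecutive vertices among the last $\delta$ vertices of $P$. All these pairs lie after $v_j$. For such a pair $Y=\{v_e,v_{e+1}\}$, put
$$L_Y=(L\setminus P)\cup Y.$$
This set is at least as large as $L$ and has a smaller sum of depths. It is therefore infeasible. Let $Z_Y\ne\emptyset$ be the set of vertices unreachable in $D_{L_Y}$.

All of $P$ is reachable in $D_{L_Y}$. The vertices $v_1,\dots,v_e$ are reached by following $T$ to $v_1$ and continuing along $P$. The $T$-path to $v_{e+1}$ contains $v_m,\dots,v_{e+1}$. It avoids the child $v_e$ of its last vertex, so it survives in $D_{L_Y}$.

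Consequently, for every $z\in Z_Y$, the $T$-path to $z$ meets $P$, and its last vertex in $P$ belongs to $Y$. Otherwise $z$ would still be reachable. The next vertex on this path also lies in $Z_Y$, since the rest of the path survives. We obtain two conclusions.

- The sets $Z_Y$ for different pairs of the same strand are disjoint.
- Every pair $Y$ has a *witness* $s_Y\in S\cap Z_Y$ whose parent in $T$ lies in $Y$.

Since parents are unique, the witnesses are distinct over all pairs of all strands.

**Counting.** Call a strand *deep* if its middle meets $L$. A deep strand has depth at least $2\rho$, and hence at least $\rho$ witnesses. As $|S|\le\rho^2$, there are at most $\rho$ deep strands. The other strands already satisfy the lemma.

Fix a deep strand $P$ of depth $\delta$. Suppose one of its pairs $Y$ has a heavy witness. Then $s_Y$ has in-neighbours in the middles of at least $\rho$ strands that are not deep. Each of these middles is a bidirected path disjoint from $L_Y$. If any of its vertices were reachable in $D_{L_Y}$, then $s_Y$ would be reachable. So each of these middles lies entirely in $Z_Y$.

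The sets $Z_Y$ are disjoint and $h\le\rho^2$. Hence at most $\rho$ pairs of $P$ have heavy witnesses.

All pairs lie after a vertex of the middle, so at most $\rho+1$ pairs are not contained in the middle. At most $\lambda_P$ pairs contained in the middle have light witnesses. Therefore
$$\lfloor\delta/2\rfloor\le2\rho+1+\lambda_P.$$
The set $L\cap P$ lies within the first or last $\delta+2\le t_P$ vertices of $P$. ∎

### The kernel

In every strand $P=v_1\dots v_m$ with $m>2t_P+1$, contract the segment $v_{t_P+1},\dots,v_{m-t_P}$ to a single vertex. Discard loops and duplicate arcs, and call the result $D'$. This takes polynomial time. By (4),
$$|V(D')|\le1+|S|+\sum_P(2t_P+1)\le1+12K+16\rho K=O(k^{3/2}).$$

The feasible set of Lemma 9 avoids every contracted segment, so it remains feasible in $D'$. Thus $\mathrm{opt}(D')\ge\mathrm{opt}(D)$.

For the converse, undo the contractions one at a time. Let $c$ represent the segment $v_e,\dots,v_f$, and let $L'$ be feasible before $c$ is expanded.

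- If $c\notin L'$, then $L'$ remains feasible, because the segment is strongly connected and disjoint from $L'$.
- If $c\in L'$, then $c$ is reached from an in-neighbour outside $L'$. By symmetry, let this be $v_{e-1}$. Replace $c$ by $v_f$ in $L'$. The whole segment is reached from $v_{e-1}$, and the paths to all other vertices did not use $c$. The new set is feasible and has the same size.

Hence $\mathrm{opt}(D')=\mathrm{opt}(D)$, which proves Theorem 2. ∎
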